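\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Hc}{\mathcal{H}}

\begin{document}

\title{Optimal Significance Tests for Covariates\\ in Nonparametric Regression at Any Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We test whether $q$ covariates enter a nonparametric regression that already contains $p$ others. Suitably studentized, the statistic of Lavergne, Maistre and Patilea is shown to be asymptotically pivotal whatever the ratio of its two bandwidths, even when most observations have no neighbor within either of them. This removes every lower bound on the smoothness $s$ of the regression and improves the rate of detectable local alternatives. We then determine the minimax separation rate over H\"older classes for all $s$, $p$ and $q$. It is $n^{-2s/(4s+p+q)}$ if $p\le 4s+q$ and $n^{-4s/(4s+3p+q)}$ otherwise, and the same statistic attains it.
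\end{abstract}

\section{Introduction}

One often needs to know whether covariates $X$ can be dropped from the regression of $Y$ on $W\in\mathbb R^p$ and $X$, without committing to a functional form. Fan and Li (1996) and Lavergne and Vuong (2000) gave smoothing tests with a normal limit. Delgado and Gonz\'alez Manteiga (2001) and Song and Yuan (2026) use empirical processes, which detect root-$n$ alternatives but have non-pivotal limits. Lavergne, Maistre and Patilea (2014, hereafter LMP) smooth over $W$ only, with a bandwidth $g$ for the residuals and a bandwidth $h$ for the test. Their main theorem assumes smoothness of order $s\ge2$ and
\begin{equation}\label{old}
n^{7/8}g^p/\ln n\to\infty,\qquad nh^p\to\infty,\qquad h/g\to0,\qquad nh^{p/2}g^{2s}\to0 .
\end{equation}
These conditions force $s>p/4$, and only allow the detection of alternatives of larger order than $n^{-2s/(4s+p)}$.

Some regularity is needed for any test to have power (Shah and Peters, 2020). The strongest optimality result we know of is due to Lundborg, Kim, Shah and Samworth (2024). For $X\in[0,1]^q$, they attain the classical rate $n^{-2s/(4s+p+q)}$ of Ingster (1993) when $s\ge3(p+q)/4$ and the conditional density of $X$ given $W$ is smooth. Neykov, Balakrishnan and Wasserman (2021) study conditional independence given a low-dimensional $W$. For binary $X$, minimax rates for \emph{estimating} the effect of $X$ were found by Kennedy, Balakrishnan, Robins and Wasserman (2024), Liu and Neykov (2026) and Hou and Li (2026).

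This paper makes three contributions. First, we prove the limit theorem of LMP for every $s>0$, with (\ref{old}) replaced by
\[
N^2h^p\to\infty,\qquad Nh^{p/2}g^{2s}\to0,\qquad\text{where } N=\min(n,n^2g^p).
\]
The test then detects local alternatives of any order larger than $\max(n^{-1/2},n^{-2s/(2s+p)})$. Second, we find the minimax separation rate for all $s,p,q$, with no logarithmic gap and no smoothness of the law of $X$ given $W$. The classical rate is attainable if and only if $s\ge(p-q)/4$. Below this threshold the rate is $n^{-4s/(4s+3p+q)}$. For binary $X$ we also obtain the rate when the effect of $X$ is smoother than the rest of the regression. Third, we show that the classical rate, whenever it is attainable, requires no smoothness of the density of $W$ either.

Several ideas are borrowed. Bandwidths with $ng^p\to0$ appear in Cattaneo, Crump and Jansson (2014) for average derivatives. Hiding a signal in the correlation between a rough design and a rough regression is due to Robins, Tchetgen Tchetgen, Li and van der Vaart (2009). Canonne, Diakonikolas, Kane and Stewart (2018) match the laws of up to three observations per cell in discrete conditional independence testing. Our third result uses the two-scale contrasts of Dobriban, Mukherjee, Robins and Wang (2026) and Hou and Li (2026).

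Section 2 describes the test, Section 3 states the results, and Section 4 lists what remains open. The proofs are in Section 5, with two technical lemmas proved in the Appendix.

\section{Testing Framework and Procedure}

\subsection{Testing Principle}

We observe independent copies $O_i=(Y_i,Z_i)$, $i\le n$, of $(Y,Z)$, where $Z=(W,X)$. The vector $W$ has a density $f$ on $\mathcal W$, which is either $\mathbb R^p$ or $[0,1]^p$. Let $m(Z)=\E[Y\mid Z]$ and $\varepsilon=Y-m(Z)$. The null hypothesis $H_0$ is that $m(w,x)=r(w)$ for some $r$.

Fix constants $B\ge2$ and $C_0$, and let $|\cdot|$ be the maximum norm.

\begin{defn}
(i) $\Hc^t$ is the class of functions whose derivatives of all orders $j<t$ are bounded by $B$, those of the largest such order $j$ being H\"older with exponent $t-j$ and constant $B$.

(ii) A \emph{kernel of bandwidth $g$ and order $t$} is a symmetric function on $\mathcal W^2$ such that $|L_g(w,w')|\le C_0g^{-p}\ind\{|w-w'|\le g\}$ and $\int L_g(w,w')P(w')dw'=P(w)$ for all polynomials $P$ of degree less than $t$.
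\end{defn}

On $\mathbb R^p$ this includes the usual compactly supported convolution kernels. On $[0,1]^p$ it includes the kernels of orthogonal projections on piecewise polynomials. We write $L_gu(w)=\int L_g(w,w')u(w')dw'$. Given $L_g$ of order $s$, set
\[
b_m(z)=\E\left[\{m(z)-m(Z)\}L_g(w,W)\right],\qquad z=(w,x).
\]
This function approximates $f(w)\{m(z)-\E[Y\mid W=w]\}$. It is small under $H_0$, whether or not $g$ is large enough to estimate $r$.

\begin{lem}\label{bias}
Let $r\in\Hc^s$ and $f\le B$. If $s>1$, let also $f\in\Hc^{s-1}$. Then $|b_r|\le Cg^s$.
\end{lem}
\begin{proof}
This is immediate for $s\le1$. For $s>1$ and $|w'-w|\le g$, Taylor's formula gives $r(w')-r(w)=P(w')+O(g^s)$, where $P(w)=0$ and $P(w')=O(g)$. It also gives $f(w')=P_1(w')+O(g^{s-1})$. The product is therefore a polynomial of degree less than $s$ that vanishes at $w$, plus $O(g^s)$. The polynomial integrates to zero against $L_g(w,\cdot)$.
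\end{proof}

\subsection{The Test}

Take a second kernel $K_h$ and a symmetric function $\psi$. Put $\Psi(z,z')=K_h(w,w')\psi(x,x')$, $\Psi_{ij}=\Psi(Z_i,Z_j)$ and $L_{ik}=L_g(W_i,W_k)$. Let $\sum_a$ denote the sum over distinct indices, and $n^{(k)}$ the number of $k$-tuples of distinct indices. The statistic, called $\tilde I_n$ by LMP, is
\[
I_n=\frac1{n^{(4)}}\sum_a(Y_i-Y_k)(Y_j-Y_l)L_{ik}L_{jl}\Psi_{ij}.
\]
Relabeling the indices shows that $I_n=\sum_{i\ne j}A_{ij}Y_iY_j$, where
\[
A_{ij}=\frac1{n^{(4)}}\sum_{k,l}L_{ik}L_{jl}\,(\Psi_{ij}-\Psi_{kj}-\Psi_{il}+\Psi_{kl})
\]
and $k,l$ are distinct and different from $i,j$. Set $A_{ii}=0$.

The variance estimators of LMP involve $\Psi_{ij}$ alone, which is appropriate under (\ref{old}). We keep all four terms. Cut $\mathcal W$ into cubes of side $n^{-1/(4p)}$, and let $\hat r(w)$ be the average of the responses in the cube of $w$, truncated to $[-B,B]$. With $\hat u_i=Y_i-\hat r(W_i)$, define
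\[
\hat\omega_n^2=2\sum_{i\ne j}A_{ij}^2\hat u_i^2\hat u_j^2 .
\]
The test rejects $H_0$ when $I_n>z_{1-\alpha}\hat\omega_n$, where $z_{1-\alpha}$ is the standard normal quantile.

\section{Theoretical Properties}

\subsection{Assumptions}

The covariate $X$ takes values in a measurable space with a probability measure $\nu$.

\begin{assumption}\label{A1}
(i) $Z$ has a density $\pi\le B$ with respect to $dw\,d\nu(x)$, $\pi(w,x)\ge1/B$ for $w\in[0,1]^p$, and $\E|W|\le B$.
(ii) $\sigma^2(Z)=\E[\varepsilon^2\mid Z]\ge1/B$ and $\E[\varepsilon^4\mid Z]\le B$.
\end{assumption}

\begin{assumption}\label{A2}
If $s>1$, then $f\in\Hc^{s-1}$.
\end{assumption}

\begin{assumption}\label{A3}
(i) $L_g$ has order $s$ and is nonnegative if $s\le1$, and $K_h$ has order $1$.
(ii) For some $\vartheta=\vartheta_n\in(0,1]$, we have $|\psi|\le C_0/\vartheta$, $\sup_x\int|\psi(x,\cdot)|d\nu\le C_0$, and
\[
\inf_{u,v}\iint\{\psi(x,x')-u(x)-v(x')\}^2d\nu(x)d\nu(x')\ge1/(C_0\vartheta).
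\]
\end{assumption}

A fixed, bounded and non-additive $\psi$, as in LMP, corresponds to $\vartheta=1$. Smoothing over $X\in[0,1]^q$ with bandwidth $h$ corresponds to $\vartheta=h^q$. Our regularity conditions and those of LMP are not nested. We need less smoothness and four moments instead of eight. On the other hand, we bound the regression and the conditional moments, and we require overlap on one cube.

\subsection{Asymptotic Analysis}

We consider regressions
\[
m(w,x)=r(w)+\delta_nd(w,x),\qquad r\in\Hc^s,\quad|d|\le B,\quad0\le\delta_n\le1 .
\]
The law of the data, including $r$, $d$ and $\pi$, may change with $n$, so that the conclusions are uniform. Let
\[
N=\min(n,n^2g^p),\qquad\theta=h^p\vartheta,\qquad\omega_n^2=2\,\E\sum_{i\ne j}A_{ij}^2\sigma^2(Z_i)\sigma^2(Z_j).
\]

\begin{thm}\label{T1}
Let $s>0$ and let Assumptions \ref{A1}--\ref{A3} hold. Suppose that $g,h\to0$, $N^2\theta\to\infty$ and $N\theta^{1/2}g^{2s}\to0$. Then $\omega_n\asymp(N\theta^{1/2})^{-1}$, and the following statements hold.
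\begin{description}
\item[(i)] If $N\theta^{1/2}\delta_n^2=O(1)$, then $\hat\omega_n/\omega_n\to1$ in probability and $(I_n-\E I_n)/\hat\omega_n\to\mathcal N(0,1)$ in law. If $\delta_n=0$, then $I_n/\hat\omega_n\to\mathcal N(0,1)$ in law.
\item[(ii)] If $\Psi$ is positive semidefinite and $N\theta^{1/2}\E I_n\to\infty$, the test rejects with probability tending to one.
\item[(iii)] If $\pi$, $d$ and $\psi$ are fixed, $\vartheta=1$ and $\liminf Nh^{p/2}\delta_n^2>0$, then
\[
\frac{\E I_n}{\delta_n^2}\to\mu=\iiint e(w,x)e(w,x')\psi(x,x')\,d\nu(x)d\nu(x')dw,
\]
where $e(w,x)=\{d(w,x)-\E[d(Z)\mid W=w]\}f(w)\pi(w,x)$.
\end{description}
\end{thm}

The constant $\mu$ is that of LMP, and for fixed $\psi$ the conditions (\ref{old}) imply ours. Theorem \ref{T1} also allows $h/g\to\infty$, $ng^p\to0$ and $nh^p\to0$. The first of these already gives faster local rates.

\begin{cor}\label{C1}
Let Assumptions \ref{A1}--\ref{A3} hold with $\pi,d,\psi$ fixed, $\Psi$ positive semidefinite and $\mu>0$. Let $\delta_n^*=\max(n^{-1/2},n^{-2s/(2s+p)})$ and $\delta_n/\delta_n^*\to\infty$. If $g^s\asymp\delta_n^*$ and $h\to0$ slowly enough, the test has asymptotic level $\alpha$ and is consistent against $r+\delta_nd$.
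\end{cor}

For all $s$ and $p$, $\delta_n^*$ is of smaller order than the rate $n^{-2s/(4s+p)}$ that limits the theorem of LMP.

\subsection{Minimax Rates}

Now let $\mathcal W=[0,1]^p$. Either $X\in[0,1]^q$ with $q\ge1$, or $X\in\{-1,1\}$, which we record as $q=0$. In both cases $\nu$ is uniform. Let $\beta\ge s$. Among the laws that satisfy Assumptions \ref{A1} and \ref{A2}, let $\mathcal P_0$ consist of those with $m=r\in\Hc^s$. Let $\mathcal P_1(\rho)$ consist of those with
\[
m=r+d,\qquad r\in\Hc^s,\quad d\in\Hc^\beta,\qquad\E\Var\{m(Z)\mid W\}\ge\rho^2 .
\]
For $q=0$, $d\in\Hc^\beta$ means $d(\cdot,\pm1)\in\Hc^\beta$. The case $\beta=s$ is the standard model of an $s$-smooth regression. Define
\[
R_n(\rho)=\inf_{\text{tests}}\Big\{\sup_{\mathcal P_0}\Pr(\text{reject})+\sup_{\mathcal P_1(\rho)}\Pr(\text{accept})\Big\}
\]
and
\begin{equation}\label{rate}
\rho_n=\max\Big\{n^{-\frac{2\beta}{4\beta+p+q}},\ n^{-\frac{2}{2+p/s+(p+q)/(2\beta)}}\Big\}.
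\end{equation}

\begin{thm}\label{T2}
Let $\beta\ge s>0$, and let $\kappa_n\to\infty$ arbitrarily slowly.
\begin{description}
\item[(i)] $R_n(\kappa_n\rho_n)\to0$. Moreover, for suitable kernels and bandwidths, the test of Section 2 has asymptotic level $\alpha$ uniformly on $\mathcal P_0$ and power tending to one uniformly on $\mathcal P_1(\kappa_n\rho_n)$.
\item[(ii)] Suppose that $\beta=s$, or $q=0$, or the first term in (\ref{rate}) is the larger. Then $R_n(\rho_n/\kappa_n)\to1$, even if $W$ is known to be uniform and $Y$ is binary.
\end{description}
In particular, for $\beta=s$ the minimax separation rate is
\[
n^{-2s/(4s+p+q)}\quad\text{if }p\le4s+q,\qquad\qquad n^{-4s/(4s+3p+q)}\quad\text{if }p>4s+q .
\]
\end{thm}

Since $Y$ is binary in (ii), the lower bound also applies to testing the conditional independence of $Y$ and $X$ given $W$. Its proof shows in addition that no test detects a fixed direction $d$ at a rate faster than $\delta_n^*$, uniformly in $r$ and $\pi$.

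Assumption \ref{A2} is void for $s\le1$. For $s>1$ it can be removed whenever the classical rate is attainable.

\begin{thm}\label{T3}
Let $\beta\ge s>1$, and define $R_n$ without Assumption \ref{A2}. Then $R_n(\kappa_n\bar\rho_n)\to0$ for every $\kappa_n\to\infty$, where
\[
\bar\rho_n=\max\Big\{n^{-\frac{2\beta}{4\beta+p+q}},\ n^{-\frac{s+1}{p+2+(p+q)/(2\beta)}}\Big\}.
\]
\end{thm}

The first term dominates in $\bar\rho_n$ exactly when it does in $\rho_n$, namely when $2p\beta\le s(4\beta+p+q)$. Thus for $\beta=s$ the rate of Theorem \ref{T2} is also the minimax rate over all designs with a density bounded above and below, except possibly when $1<s<(p-q)/4$.

\section{Conclusion}

A single pivotal statistic is rate optimal in the standard H\"older model, for every smoothness and every dimension. Two questions remain open when the second term in (\ref{rate}) dominates. For continuous $X$ and $\beta>s$, we do not know whether $\rho_n$ is optimal. For $s>1$ and without Assumption \ref{A2}, we do not know whether $\bar\rho_n$ is. The results of Aronow and Lopatto (2026) and Hou and Li (2026) on estimation suggest that a rough density of $W$ does have a cost there. Our bandwidths depend on $s$ and $\beta$, and we have not studied the bootstrap.

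\section{Proofs}

The constants $c,C>0$ depend only on $p,q,s,\beta,B,C_0$. Put $v_n=1/(N^2\theta)$ and $\Psi b(z)=\E[\Psi(z,Z)b(Z)]$, and let $\|\cdot\|_P$ be the norm of $L^2$ under the law of $Z$. The assumptions give $|\Psi|\le C/\theta$ and $\sup_z\E|\Psi(z,Z)|\le C$.

\begin{lem}\label{var}
Let $U$ and $U'$ be functions of $k$ observations that vanish outside an event $\mathcal E$ determined by $W_1,\dots,W_k$. Suppose that, for some $\eta>0$ and all nonempty $S\subset\{1,\dots,k\}$,
\[
\Pr(\mathcal E\mid W_1)\le C\eta,\qquad\Pr(\mathcal E\mid W_i,\,i\in S)\le Cn^{|S|}\eta/N .
\]
Let $\E[U^2\mid Z_1,\dots,Z_k]\le\gamma^2$ and $b(z)=\eta^{-1}\E[U\mid Z_1=z]$, and define $\gamma'$ and $b'$ likewise. Then
\[
T(U,U')=\frac1{\eta^2n^{(2k)}}\sum_aU(O_{i_1},\dots,O_{i_k})\,U'(O_{j_1},\dots,O_{j_k})\,\Psi_{i_1j_1}
\]
has mean $\langle b,\Psi b'\rangle_P$ and variance at most
\[
C\big\{\gamma^2\gamma'^2v_n+(\gamma^2\|\Psi b'\|_P^2+\gamma'^2\|\Psi b\|_P^2)/N\big\}.
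\]
\end{lem}

If $\Psi$ is positive semidefinite, then $\|\Psi b\|_P^2\le C\langle b,\Psi b\rangle_P$. Since $1/N\le v_n^{1/2}$, it follows for $\gamma\le C$ that
\begin{equation}\label{psd}
\Var T(U,U)\le C\{v_n+v_n^{1/2}\,\E T(U,U)\}.
\end{equation}
The lemma applies to $I_n=T(U,U)$, with $k=2$, $\eta=g^p$, $U=(Y_1-Y_2)g^pL_{12}$ and $b=b_m$.

\subsection{Proof of Theorem \ref{T1}}

\paragraph{Step 1: counting.} View a quadruple $I=(i,k,j,l)$ of distinct indices as two pairs $\{i,k\}$ and $\{j,l\}$, and give it the weight $w_I=|L_{ik}L_{jl}\Psi_{ij}|/n^{(4)}$. Then $|A_{ab}|$ is at most the total weight of the quadruples with $a$ in the first pair and $b$ in the second. Integrating out one observation at a time gives
\begin{equation}\label{c1}
\E\Big[\sum_{I\ni a}w_I\ \Big|\ Z_a\Big]\le C/n,\qquad\E\sum_Iw_I\le C .
\end{equation}
Fix a set $S$ of at most twelve indices, and let $\E_S$ denote expectation given $(Z_a)_{a\in S}$. We have
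\begin{equation}\label{c2}
\E_S\sum_{\text{both pairs of $I$ meet }S}w_I\le Cv_n,\qquad\E_S\sum_{I\text{ meets }S}w_I\le C(v_n+1/N).
\end{equation}
Indeed, summing $n^{-2}\E_S|L_{ik}|$ over the pairs that meet $S$ gives at most $C(n^{-2}g^{-p}+n^{-1})\le C/N$. If both pairs meet $S$, we bound $|\Psi|$ by $C/\theta$. If one pair avoids $S$, we integrate it out together with $\Psi$, which gives a factor $C$.

It follows that $\E\sum A_{ab}^2\le Cv_n$. Expanding $A_{ab}A_{bc}A_{cd}A_{da}$ gives four quadruples. The second and the third each meet their predecessor, and both pairs of the fourth meet the earlier ones. Hence
\begin{equation}\label{tr4}
\E\tr A^4\le C(v_n+1/N)^2v_n\le Cv_n^2(v_n+\theta)=o(v_n^2).
\end{equation}

Next let $V=2\sum A_{ab}^2\sigma^2(Z_a)\sigma^2(Z_b)$, so that $\E V=\omega_n^2$. It is a sum of terms bounded by $Cw_{I_1}w_{I_2}$, where both pairs of each quadruple meet the other quadruple. The terms indexed by $(I_1,I_2)$ and $(I_3,I_4)$ are independent unless they share an index. By symmetry we may suppose that $I_3$ contains such an index. By (\ref{c1}) and (\ref{c2}), the expected products of such terms sum to at most $Cv_n^2(v_n+1/N)$. By exchangeability, the products of their expectations sum to $O(v_n^2/n)$. Thus
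\begin{equation}\label{conc}
\Var V=o(v_n^2).
\end{equation}

\paragraph{Step 2: $\omega_n^2\asymp v_n$.} Only the lower bound remains. Let $W_1,W_2\in[1/4,3/4]^p$ and $M=\sum L_{1k}L_{2l}$, where $k,l\ge3$ are distinct. Given all the $W_i$ and $X_3,\dots,X_n$, we can write
\[
n^{(4)}A_{12}=MK_h(W_1,W_2)\psi(X_1,X_2)-u(X_1)-v(X_2),
\]
and $X_1,X_2$ are independent with densities at least $B^{-2}$. By Assumption \ref{A3}(ii), the conditional second moment of this variable is at least $cM^2K_h^2(W_1,W_2)/\vartheta$.

For large $n$ we have $L_gf\ge1/(2B)$ on $[1/4,3/4]^p$, by positivity if $s\le1$ and by Assumption \ref{A2} otherwise. Hence $\E[M^2\mid W_1,W_2]\ge\E[M\mid W_1,W_2]^2\ge cn^4$. The Cauchy--Schwarz inequality also gives $\int L_g^2(w,\cdot)\ge cg^{-p}$ and $\int K_h^2(w,\cdot)\ge ch^{-p}$. In the expansion of $\E[M^2\mid W_1,W_2]$, the terms with $(k',l')=(k,l)$ therefore contribute at least $cn^2g^{-2p}$. Those with $(k',l')=(l,k)$ are nonnegative, and the others are $O(n^3g^{-p}+n^4)$.

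Use this second bound when $ng^p$ is below a small constant, and the first bound otherwise. In all cases $\E[M^2\mid W_1,W_2]\ge cn^6/N^2$. Integrating over $W_1$ and $W_2$ gives $n^2\E A_{12}^2\ge cv_n$, and so $\omega_n^2\ge cv_n$.

\paragraph{Step 3: normality.} We use a consequence of Theorem 5.2 of de Jong (1987). Let the $\xi_i$ be independent and standardized, with uniformly bounded fourth moments. Let $G$ be symmetric with zero diagonal and $\tr G^4/(\tr G^2)^2\to0$. Then $\xi'G\xi/(2\tr G^2)^{1/2}\to\mathcal N(0,1)$.

Apply this given the covariates, with $G_{ij}=\sigma(Z_i)A_{ij}\sigma(Z_j)$. Here $2\tr G^2=V$ and $\tr G^4\le C\tr A^4$. By (\ref{tr4}), (\ref{conc}) and Step 2, $\varepsilon'A\varepsilon/\omega_n\to\mathcal N(0,1)$.

Split $U=U_\varepsilon+U_m$ according to $Y=\varepsilon+m(Z)$. Then
\[
I_n=\varepsilon'A\varepsilon+2T(U_\varepsilon,U_m)+T(U_m,U_m).
\]
In Lemma \ref{var}, $U_\varepsilon$ has $\gamma\le C$ and $b=0$. The function $U_m$ has $\gamma\le C(g^{\min(s,1)}+\delta_n)$ and, by Lemma \ref{bias}, $|b_m|\le C(g^s+\delta_n)$. Under the condition in (i) we have $\delta_n\to0$, and the last two terms have variance at most
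\[
Cv_n\{o(1)+N\theta(g^s+\delta_n)^2\}=v_n\{o(1)+O(\theta^{1/2})\}=o(v_n).
\]
Thus $(I_n-\E I_n)/\omega_n\to\mathcal N(0,1)$. If $\delta_n=0$, then $|\E I_n|\le Cg^{2s}=o(\omega_n)$.

\paragraph{Step 4: studentization.} Given the covariates, $2\sum A_{ij}^2\varepsilon_i^2\varepsilon_j^2$ has mean $V$ and variance at most $C\sum_i(\sum_jA_{ij}^2)^2\le C\tr A^4$. It therefore equals $\omega_n^2+o_p(v_n)$. The differences $\hat u_i-\varepsilon_i$ are bounded by $3B$, so it remains to show that
\begin{equation}\label{stud}
\sum_{i\ne j}A_{ij}^2|\hat u_i-\varepsilon_i|(1+\varepsilon_i^2)(1+\varepsilon_j^2)=o_p(v_n).
\end{equation}
Call a cube in the definition of $\hat r$ good if its probability is at least $n^{-1/3}$. There are at most $n^{1/3}$ good cubes. By Chebyshev's inequality, the average error in one of them exceeds a fixed $t>0$ in absolute value with probability $O(n^{-2/3})$. As $\delta_n\to0$, it follows that $\hat u_i-\varepsilon_i=o_p(1)$ uniformly over the observations in good cubes. Their contribution to (\ref{stud}) is thus $o_p(v_n)$.

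The other cubes have total probability $t_n\le B/R+CR^pn^{-1/12}$ for every $R\ge1$, so $t_n\to0$. By (\ref{c1}) and (\ref{c2}), their expected contribution is at most $Cv_nt_n$. This proves (i).

\paragraph{Step 5: power.} For any $\delta_n$ we have $|\hat u_i|\le|\varepsilon_i|+3B$, so $\E\hat\omega_n^2\le Cv_n$. Under the condition in (ii), (\ref{psd}) gives $I_n/\E I_n\to1$ in probability, while $\hat\omega_n=o_p(\E I_n)$. This proves (ii).

For (iii), write $b_m=b_r+\delta_nb_d$, where $|b_r|\le Cg^s=o(\delta_n)$ and
\begin{equation}\label{bd}
b_d=d\,L_gf-L_gu,\qquad u(w)=\int d(w,x)\pi(w,x)d\nu(x).
\end{equation}
The operators $L_g$ and $K_h$ are uniformly bounded on $L^2(\mathcal W)$. They converge to the identity on continuous functions with compact support, hence strongly. Therefore $b_m\pi/\delta_n\to e$ in $L^2(dw\,d\nu)$, and $\delta_n^{-2}\langle b_m,\Psi b_m\rangle_P\to\mu$. \qed

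\subsection{Proof of Corollary \ref{C1}}

The choice of $g$ gives $N\asymp(\delta_n^*)^{-2}$, so $Nh^{p/2}g^{2s}\asymp h^{p/2}\to0$. If $h\to0$ slowly enough, then $N^2h^p\to\infty$ and $Nh^{p/2}\delta_n^2\to\infty$. Theorem \ref{T1} applies. \qed

\subsection{Proof of Theorem \ref{T2}(i)}

From now on, unmarked norms and inner products are those of $L^2(dw\,d\nu)$. We may assume $\kappa_n\le\ln n$. Take $1/g$ and $1/h$ to be integers, with
\[
h\asymp\rho_n^{1/\beta},\qquad g\asymp\kappa_n^{-1/p}\rho_n^{1/s}.
\]
Let $L_g$ be the kernel of the projection on functions of $w$ that are polynomials of degree less than $s$ in each coordinate on the cubes of side $g$. Let $\Psi$ be the kernel of the analogous projection $\Pi$ for functions of $(w,x)$, with degree less than $\beta$ and side $h$. For $q=0$ we take $\psi=1+xx'$. Assumption \ref{A3} holds with $\vartheta=h^q$, because for $q\ge1$ the infimum in it is the rank of $\psi$ minus one.

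The rate $\rho_n$ is the solution of
\begin{equation}\label{balance}
\min(n,n^2\rho_n^{p/s})\,\rho_n^{2+(p+q)/(2\beta)}=1 .
\end{equation}
Hence $c/\kappa_n\le N\theta^{1/2}\rho_n^2\le C$, and the bandwidth conditions of Theorem \ref{T1} hold. This gives the level. For the power, it suffices to prove that $\E I_n\ge c\kappa_n^2\rho_n^2$ on $\mathcal P_1(\kappa_n\rho_n)$.

Moving $\int d\,d\nu$ from $d$ to $r$ changes the H\"older bounds only by a constant factor. So we may assume that $\int d(w,x)d\nu(x)=0$. The separation condition gives $\|d\|^2\ge\kappa_n^2\rho_n^2/B$. We claim that
\begin{equation}\label{coer}
\|b_d\pi\|\le C\|d\|,\qquad\langle b_d\pi,d\rangle\ge c\|d\|^2 .
\end{equation}
The first inequality follows from (\ref{bd}). If $s\le1$, then $L_g\ge0$, and symmetrization gives
\begin{equation}\label{sym}
\langle b_d\pi,d\rangle=\frac12\iint\{d(z)-d(z')\}^2L_g(w,w')\pi(z)\pi(z')\ge B^{-2}\|d\|^2 .
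\end{equation}
If $s>1$, then $L_gf\to f$ uniformly and $\langle u,L_gu\rangle\le\|u\|^2$. So (\ref{bd}) yields
\[
\langle b_d\pi,d\rangle\ge\int f^2(w)\Var\{d(Z)\mid W=w\}dw-o(\|d\|^2)\ge\{B^{-2}-o(1)\}\|d\|^2 .
\]
This proves (\ref{coer}).

Now $\E I_n=\|\Pi(b_m\pi)\|^2$, $\|d-\Pi d\|\le Ch^\beta\le C\rho_n$ and $|b_r|\le C\rho_n$. Therefore
\begin{equation}\label{signal}
(\E I_n)^{1/2}\|d\|\ge\langle b_m\pi,\Pi d\rangle\ge c\|d\|^2-C\rho_n\|d\| ,
\end{equation}
which is the required bound. Since $\alpha$ is arbitrary, $R_n(\kappa_n\rho_n)\to0$. \qed

\subsection{Proof of Theorem \ref{T2}(ii)}

Let $Y\in\{-1,1\}$, with $\Pr(Y=y\mid Z)=\{1+ym(Z)\}/2$. We construct two priors on $(\pi,m)$, numbered $0$ and $1$, under which $\pi$ has the same law. They satisfy $1/2\le\pi\le3/2$, $\int\pi\,d\nu=1$ and $|m|\le Ca\le1/2$, where $a=C_1\rho_n/\kappa_n$. Assumptions \ref{A1} and \ref{A2} then hold, and $W$ is uniform.

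Prior 0 is supported by $\mathcal P_0$. Under prior 1 we will have $\E\Var\{m(Z)\mid W\}\ge ca^2$ with probability tending to one. For $C_1$ large, this prior is thus asymptotically supported by $\mathcal P_1(\rho_n/\kappa_n)$. The covariates have the same law under both mixtures. It therefore suffices to show that the $\chi^2$ divergence between the two conditional laws of the responses tends to zero in probability. We use the following bound.

\begin{lem}\label{chi}
Partition $\{1,\dots,n\}$ into clusters $D$, and group the clusters into blocks. Give the blocks independent fair signs, and let $\xi_D$ be the sign of the block of $D$. On $\{-1,1\}^n$, consider the laws
\[
P_0(y)=\prod_DP_D(y_D),\qquad P_1(y)=\E\prod_D(P_D+\xi_D\Delta_D+\Gamma_D)(y_D).
\]
Here $P_D$ is a positive and even probability function, $\Delta_D$ is odd, and $\Gamma_D$ is even with sum zero. Put $o_D=\sum_y\Delta_D^2/P_D$ and $e_D=\sum_y\Gamma_D^2/P_D$. Then
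\begin{equation}\label{chib}
\ln\{1+\chi^2(P_1,P_0)\}\le\sum_De_D+\sum_{\{D,D'\}}o_Do_{D'},
\end{equation}
where the last sum is over pairs of distinct clusters in the same block.
\end{lem}

In each case below, the clusters and blocks are determined by the covariates. Given the block signs, the values of $(\pi,m)$ at points of different clusters are independent under both priors. The responses in different clusters are then conditionally independent. Under prior $j$, those in $D$ have the law
\[
2^{-|D|}\sum_{S\subset D}\frac{F_j(S)}{F_j(\emptyset)}\prod_{i\in S}y_i,\qquad F_j(S)=\E_j\Big[\prod_{i\in D}\pi(Z_i)\prod_{i\in S}m(Z_i)\Big],
\]
where $\E_j$ integrates over the prior with the covariates and block signs held fixed. We will always have $F_0(S)=0$ for odd $|S|$. Let $P_D$ be the law under prior 0, $\xi_D\Delta_D$ the odd part of the law under prior 1, and $\Gamma_D$ the difference of the even parts. Since $P_D\ge4^{-|D|}$ and $|F_j(S)/F_j(\emptyset)|\le(Ca)^{|S|}$,
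\begin{equation}\label{crude}
o_D\le C8^{|D|}a^2,\qquad e_D\le C8^{|D|}a^4 .
\end{equation}
We show that the right side of (\ref{chib}) has expectation tending to zero.

For a small constant $c_0$, let $g=(a/c_0)^{1/s}$ and $1/h=\lfloor(a/c_0)^{-1/\beta}\rfloor$, so that $g\le h$. A function whose derivatives of each order $j$ are bounded by $C_jag^{-j}$ belongs to $\Hc^s$. The same holds with $h$ and $\Hc^\beta$. This gives all the smoothness required below.

Cut $[0,1]^p$ into cubes $Q$, and $[0,1]^q$ into cubes $J$, of side $h$. Let $\phi_Q(w)$ and $\chi_J(x)$ be rescaled copies of fixed nonzero smooth functions. They are bounded by one and compactly supported inside $Q$ and $J$, and $\int\chi_Jd\nu=0$. For $q=0$ there is a single $J$, and $\chi_J(x)=x$.

\paragraph{Case 1: the first term in (\ref{rate}) is the larger.} This is Ingster's construction. Take $\pi=1$. Let $m=0$ under prior 0, and $m=a\sum\xi_{QJ}\phi_Q\chi_J$ under prior 1. The clusters are single points and the blocks are the cells $Q\times J$. Here $e_D=0$, and the expectation of (\ref{chib}) is at most $Ca^4n^2h^{p+q}\to0$.

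\medskip
In the two remaining cases the second term in (\ref{rate}) is the larger. Then $n\rho_n^{p/s}\le1$, and (\ref{balance}) gives
\begin{equation}\label{small}
ng^p\to0,\qquad a^4n^4g^{2p}h^{p+q}\to0 .
\end{equation}

\paragraph{Case 2: $\beta=s$.} Here $g\asymp h$. Let $t_Q\in\{0,1\}$ and $\epsilon_Q,\zeta_{QJ}\in\{-1,1\}$ be independent and uniform. For $w\in Q$, put
\[
\pi=1+\frac{t_Q}2\sum_J\zeta_{QJ}\chi_J(x),\qquad
m=\begin{cases}a\epsilon_Q(1-t_Q)\phi_Q(w)&\text{under prior 0,}\\ a\epsilon_Qt_Q\phi_Q(w)/\pi(w,x)&\text{under prior 1.}\end{cases}
\]
Under prior 1,
\[
\Var\{m(Z)\mid W=w\}=a^2t_Q\phi_Q^2(w)\int\frac{(\pi-1)^2}{\pi}d\nu\ge ca^2t_Q\phi_Q^2(w).
\]
With probability tending to one, at least a quarter of the $t_Q$ equal one. This gives the separation.

A cluster consists of the points in one cube $Q$, and it forms a block by itself. Averaging over $\epsilon_Q$ shows that $F_j(S)=0$ for odd $|S|$, so $o_D=0$. For even $|S|\ge2$,
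\[
F_1(S)-F_0(S)=\frac{a^{|S|}}2\prod_{i\in S}\phi_Q(W_i)\Big\{\E\Big[\prod_{i\in D\setminus S}\pi(Z_i)\ \Big|\ t_Q=1\Big]-1\Big\}.
\]
This vanishes unless two points of $D\setminus S$ lie in the same $J$. So $e_D=0$ unless $|D|\ge4$ and two points of $D$ share a cube $J$. By (\ref{crude}) and (\ref{small}),
\[
\E\sum_De_D\le Ca^4h^{-p}\sum_{k\ge4}8^k\binom nkh^{pk}k^2h^q\le Ca^4n^4h^{3p+q}\to0 .
\]

\paragraph{Case 3: $q=0$.} The effect of $X$ must now be nearly constant over distances much larger than $g$. We again match the second moments of the responses on up to three points.

Let $\tau$ be smooth with compact support in $(-1,1)^p$, and such that $\sum_{u\in\mathbb Z^p}\tau^2(\cdot-u)=1$. Put $\tau_u(w)=\tau(w/g-u)$ and $k(w,w')=\sum_u\tau_u(w)\tau_u(w')$. Let the $\zeta_u$ be independent, symmetric and bounded, with the same first nine moments as $\mathcal N(0,1)$. The five-point Gauss--Hermite law has these properties. Define
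\[
G=\sum_u\zeta_u\tau_u,\qquad\pi=1+txG(w),\qquad R=\frac{G^3-6G}{3t},
\]
where the constant $t>0$ ensures that $|tG|\le1/2$. With the Hermite polynomials $H_3(v)=v^3-3v$ and $H_4(v)=v^4-6v^2+3$, we have
\begin{equation}\label{herm}
\pi\cdot(x+R)=\frac{H_3(G)}{3t}+\Big(t-\frac1t\Big)G+\frac x3H_4(G).
\end{equation}
In particular $\E[\pi\cdot(x+R)]=0$ at every point.

Take three points $(w_i,x_i)$, and use subscripts for evaluation at them. Set
\[
\Sigma=x_1x_2k_{12}+x_1x_3k_{13}+x_2x_3k_{23}.
\]
The expectations below involve polynomials of degree at most nine in the $\zeta_u$. They may thus be computed as if $G$ were Gaussian with covariance $k$. Hermite polynomials of different degrees are uncorrelated, and
\[
\E[H_j(G_1)H_j(G_2)]=j!\,k_{12}^j,\qquad\E[H_3(G_1)H_4(G_2)G_3]=24k_{12}^3k_{23}.
\]
Also $\E[G_1H_4(G_2)G_3]=0$, and terms of odd degree have mean zero. So (\ref{herm}) gives
\begin{equation}\label{three}
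\E[\pi_1\pi_2\pi_3(x_1+R_1)(x_2+R_2)]=\Big(t-\frac1t\Big)^2k_{12}+\Big(\frac2{3t^2}+\frac83\Sigma\Big)k_{12}^3 .
\end{equation}

The right side depends on the $x_i$ only through the symmetric quantity $\Sigma$. This allows a function of $w$ alone to reproduce it. Let $\Lambda_u=\sum_{|v-u|\le1}(\zeta_v^2-1)$. Whenever $\tau_u(w_1)\tau_u(w_2)\ne0$,
\begin{equation}\label{lam}
\E[\pi_1\pi_2\pi_3]=1+t^2\Sigma,\qquad\E[\pi_1\pi_2\pi_3\Lambda_u]=2t^2\Sigma .
\end{equation}
For the second identity, note that $\E[G_iG_j(\zeta_v^2-1)]=2\tau_v(w_i)\tau_v(w_j)$. Each pair $\{i,j\}$ contains 1 or 2, so every $v$ that contributes to $k_{ij}$ satisfies $|v-u|\le1$.

Let $\iota$ range over the single indices $u$ and the triples $(u,u',u'')$. Put
\[
\tau_{(u,u',u'')}=\tau_u\tau_{u'}\tau_{u''},\qquad\gamma_u=\Big(t-\frac1t\Big)^2\Big(1-\frac{\Lambda_u}2\Big),\qquad\gamma_{(u,u',u'')}=\frac{2+3\Lambda_u}{3t^2}.
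\]
By (\ref{three}) and (\ref{lam}),
\begin{equation}\label{match}
\E\Big[\pi_1\pi_2\pi_3\sum_\iota\gamma_\iota\tau_\iota(w_1)\tau_\iota(w_2)\Big]=\E[\pi_1\pi_2\pi_3(x_1+R_1)(x_2+R_2)].
\end{equation}
Averaging over $x_3=\pm1$ gives the same identity without $\pi_3$.

Let $\gamma_\iota^+$ and $\gamma_\iota^-$ be the positive and negative parts of $\gamma_\iota$, and let the $\epsilon_\iota$ be independent fair signs. On each cube $Q$, use an independent copy of all these variables and a fair sign $\xi_Q$. Set
\[
m=a\xi_Q\phi_Q(w)\times\begin{cases}\sum_\iota\epsilon_\iota(\gamma_\iota^+)^{1/2}\tau_\iota(w)&\text{under prior 0,}\\[2pt]
x+R(w)+\sum_\iota\epsilon_\iota(\gamma_\iota^-)^{1/2}\tau_\iota(w)&\text{under prior 1.}\end{cases}
\]
The sums have a bounded number of nonzero terms at each point, and their coefficients are bounded. So the part of $m$ that depends only on $w$ lies in $\Hc^s$. Under prior 1 the rest is $d=ax\sum\xi_Q\phi_Q\in\Hc^\beta$, and the separation follows from $\Var(X\mid W)\ge3/4$.

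The blocks are the cubes $Q$. Link two points of a block if their values of $W$ are within $4g$, and let the clusters be the connected components. Given $\xi_Q$, different clusters involve disjoint sets of latent variables. Changing the signs of all the $\epsilon_\iota$ shows that $F_0(S)=0$ for odd $|S|$. By (\ref{herm}), $o_D=0$ if $|D|=1$. By (\ref{match}), $e_D=0$ if $|D|\le3$.

Counting spanning trees, the expected number of connected sets of $k$ points in a given cube $Q$ is at most
\[
\binom nkk^{k-2}h^p(8g)^{p(k-1)}\le e^knh^p(8^png^p)^{k-1}.
\]
For pairs of disjoint sets these bounds multiply, by independence. By (\ref{crude}) and (\ref{small}), the expectation of (\ref{chib}) is at most
\[
Ca^4h^{-p}\big\{nh^p(ng^p)^3+(nh^p\cdot ng^p)^2\big\}\le Ca^4n^4g^{2p}h^p\to0 .
\]
This completes the proof. \qed

\medskip
If we take $h=1$ and $q=0$ in Cases 1 and 3, then $d=\pm ax\phi_Q(w)$ has a fixed direction. The two bounds become $Ca^4n^2$ and $Ca^4n^4g^{2p}$. Using the first for $s\ge p/2$ and the second for $s<p/2$, we see that $a=o(\delta_n^*)$ is undetectable. This proves the remark after Theorem \ref{T2}.

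\subsection{Proof of Theorem \ref{T3}}

Assume $\kappa_n\le\ln n$. Take $\Psi$ as in the proof of Theorem \ref{T2}(i), with $h\asymp\bar\rho_n^{1/\beta}$. Choose nested grids of sides
\[
\bar g\asymp n^{-1/p},\qquad g\asymp\kappa_n^{-1/(2p)}\min(\bar g,\bar\rho_n\bar g^{1-s}).
\]
Then $N\asymp n^2g^p$. Since $\min(n,n^{s+1}\bar\rho_n^p)\,\bar\rho_n^{2+(p+q)/(2\beta)}=1$, we have $v_n^{1/2}\asymp\kappa_n^{1/2}\bar\rho_n^2$.

Let $k$ be the dimension of the space of polynomials of degree less than $s$. Fix $k$ small closed balls in $(0,1)^p$ such that interpolation by these polynomials is uniquely solvable at any choice of one point in each ball. Rescale the balls to every cube of side $\bar g$. Let $\mathcal E$ be the event that $W_1$ and $W_2$ lie in the same cube of side $g$ and that, for each $j\le k$, $W_{j+2}$ lies in the $j$th ball of the surrounding cube of side $\bar g$. Let $\hat P$ be the polynomial that interpolates $Y_3,\dots,Y_{k+2}$ at $W_3,\dots,W_{k+2}$, and put
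\[
U=\ind_{\mathcal E}\{Y_1-Y_2-\hat P(W_1)+\hat P(W_2)\}.
\]
By compactness, the Lagrange basis polynomials have gradients $O(1/\bar g)$ on the large cube. Lemma \ref{var} applies to $T=T(U,U)$, with $k+2$ observations, $\eta=g^p\bar g^{pk}$ and $\gamma\le C$.

Center $d$ as before, and split the function $b$ of Lemma \ref{var} as $b_r+b_d$. Subtracting a Taylor polynomial from $r$ does not change $U$. The remainder and its interpolant both have gradient $O(\bar g^{s-1})$ on the large cube. Hence $|b_r|\le Cg\bar g^{s-1}\le C\bar\rho_n$.

Let $L_g^0$ be the kernel of the projection on functions that are constant on the cubes of side $g$. Then
\[
b_d(z)=c_*(w)\,\E[\{d(z)-d(Z)\}L_g^0(w,W)]+\varrho(z).
\]
The factor $c_*$ is $\bar g^{-pk}$ times the product of the probabilities of the $k$ balls. It is constant on each large cube and lies between two positive constants. The remainder $|\varrho|$ is at most $Cg/\bar g$ times the average of $|d|$ over that cube and over $x$, so $\|\varrho\|=o(\|d\|)$. The symmetrization (\ref{sym}) therefore gives (\ref{coer}), and (\ref{signal}) follows with $T$ and $\bar\rho_n$ in place of $I_n$ and $\rho_n$.

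Thus $\E T\le C\bar\rho_n^2$ under the null hypothesis, while $\E T\ge c\kappa_n^2\bar\rho_n^2$ under the alternative. By (\ref{psd}) and Chebyshev's inequality, both errors of the test that rejects when $T>\kappa_n\bar\rho_n^2$ tend to zero uniformly. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aronow, P. M. and P. Lopatto (2026). Nearly-minimax variance estimation under rough random design. arXiv:2607.13170.

Canonne, C. L., I. Diakonikolas, D. M. Kane and A. Stewart (2018). Testing conditional independence of discrete distributions. \emph{Proc. 50th ACM STOC}.

Cattaneo, M. D., R. K. Crump and M. Jansson (2014). Small bandwidth asymptotics for density-weighted average derivatives. \emph{Econometric Theory} 30.

de Jong, P. (1987). A central limit theorem for generalized quadratic forms. \emph{Probab. Theory Related Fields} 75.

Delgado, M. A. and W. Gonz\'alez Manteiga (2001). Significance testing in nonparametric regression based on the bootstrap. \emph{Ann. Statist.} 29.

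Dobriban, E., R. Mukherjee, J. M. Robins and Z. Wang (2026). Improved variance estimation in homoskedastic nonparametric random-design regression via a two-scale approach. arXiv:2609.08783.

Fan, Y. and Q. Li (1996). Consistent model specification tests: omitted variables and semiparametric functional forms. \emph{Econometrica} 64.

Hou, Y. and Z. Li (2026). Minimax rates for pointwise CATE estimation: the role of design smoothness. arXiv:2610.18623.

Ingster, Yu. I. (1993). Asymptotically minimax hypothesis testing for nonparametric alternatives, I--III. \emph{Math. Methods Statist.} 2.

Kennedy, E. H., S. Balakrishnan, J. M. Robins and L. Wasserman (2024). Minimax rates for heterogeneous causal effect estimation. \emph{Ann. Statist.} 52.

Lavergne, P., S. Maistre and V. Patilea (2014). A significance test for covariates in nonparametric regression. arXiv:1403.7063.

Lavergne, P. and Q. Vuong (2000). Nonparametric significance testing. \emph{Econometric Theory} 16.

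Liu, S. and M. Neykov (2026). Global minimax rates for heterogeneous treatment effect estimation. arXiv:2610.37496.

Lundborg, A. R., I. Kim, R. D. Shah and R. J. Samworth (2024). The projected covariance measure for assumption-lean variable significance testing. \emph{Ann. Statist.} 52.

Neykov, M., S. Balakrishnan and L. Wasserman (2021). Minimax optimal conditional independence testing. \emph{Ann. Statist.} 49.

Robins, J., E. Tchetgen Tchetgen, L. Li and A. van der Vaart (2009). Semiparametric minimax rates. \emph{Electron. J. Stat.} 3.

Shah, R. D. and J. Peters (2020). The hardness of conditional independence testing and the generalised covariance measure. \emph{Ann. Statist.} 48.

Song, X. and J. Yuan (2026). A projection approach to nonparametric significance and conditional independence testing. arXiv:2602.15289.

}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{var}]
The mean follows from the independence of the two $k$-tuples. Let $H=\eta^{-2}UU'\Psi$ be the kernel of the $U$-statistic. For a nonempty set $S$ of its $2k$ arguments, let $\zeta_S=\E\{\E[H\mid O_i,\,i\in S]^2\}$. Two summands that share the arguments in positions $S$ and $S'$ have covariance at most $(\zeta_S\zeta_{S'})^{1/2}$. Hence $\Var T\le C\sum_Sn^{-|S|}\zeta_S$.

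Suppose that $S$ meets both tuples. The conditional probability that both lie in $\mathcal E$ is at most $Cn^{|S|}(\eta/N)^2$, and $\E H^2\le C\gamma^2\gamma'^2/(\eta^2\theta)$. The conditional Cauchy--Schwarz inequality gives $n^{-|S|}\zeta_S\le C\gamma^2\gamma'^2v_n$.

Suppose that $S$ lies in the first tuple. Integrating out the second tuple turns $H$ into $\eta^{-1}U\,\Psi b'(Z_1)$, whose second moment is at most $C\eta^{-1}\gamma^2\|\Psi b'\|_P^2$. The same inequality gives $n^{-|S|}\zeta_S\le C\gamma^2\|\Psi b'\|_P^2/N$. The remaining case is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chi}]
By parity, $\sum_y\Delta_D=\sum_y\Delta_D\Gamma_D/P_D=0$. With an independent copy $\xi'$ of the signs, it follows that
\[
1+\chi^2(P_1,P_0)=\E\prod_D(1+\xi_D\xi_D'o_D+e_D).
\]
This expectation factorizes over the blocks. Within a block, only the products of an even number of the $o_D$ survive. The factor of a block is therefore at most
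\[
\prod_D(1+e_D)\sum_{|\mathcal S|\text{ even}}\ \prod_{D\in\mathcal S}o_D\ \le\ \prod_D(1+e_D)\prod_{\{D,D'\}}(1+o_Do_{D'}),
\]
where $\mathcal S$ ranges over sets of clusters of the block. The inequality holds because every set of even size can be split into pairs. Taking logarithms gives (\ref{chib}).
\end{proof}

\end{document}
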